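\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\olG}{\overline{G}}
\newcommand{\olg}{\overline{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lem}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\title{On finite groups with few conjugacy classes of each size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $m(G)$ be the largest number of conjugacy classes of a finite group $G$ that have a common size. The $S_3$-conjecture, recently proved by Damele, concerns the case $m(G)=1$. We show that every finite group satisfies $\log_2|G|\leq m(\log_2 4m)^C$, where $m=m(G)$ and $C$ is an absolute constant. A family of Frobenius groups, together with a recent theorem on shifted primes, shows that the exponent $1$ of $m$ is best possible.

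\section*{Introduction}

Throughout, $G$ is a finite group and $\log$ is the logarithm to base $2$. We write $m(G)$ for the largest number of conjugacy classes of $G$ having the same size. We are interested in how strongly this number restricts $G$.

The groups with $m(G)=1$ are known as $ah$-groups, and Markel \cite{Markel} conjectured that $S_3$ is the only non-trivial one. The solvable case is due to Zhang \cite{Zhang} and to Kn\"orr, Lempken and Thielcke \cite{KLT}. Zhou and Gorshkov \cite{ZG} settled the case of $\{2,3,5\}$-groups, and Damele \cite{Damele} has now proved the whole conjecture.

The corresponding problem for arbitrary $m(G)$ is the conjecture that $|G|$ is bounded in terms of $m(G)$; see \cite[Conjecture B]{Nguyen}. Jaikin-Zapirain proved it for nilpotent groups \cite{JZ03} and for solvable groups \cite{JZ05}. Nguyen \cite{Nguyen} proved it for simple groups, and bounded $|G|$ in terms of the largest value of $m(G/N)$ over all quotients $G/N$.

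We prove this conjecture with an almost linear bound for $\log|G|$, and we determine the exact exponent of growth. Neither the primes dividing $|G|$ nor the value of $m(G)$ is restricted.

\begin{maintheorem}
{\rm (a)} There is an absolute constant $C$ such that every finite group $G$ with $m(G)=m$ satisfies
\[
\log|G|\leq m\,(\log 4m)^{C}.
\]
{\rm (b)} The exponent $1$ of $m$ cannot be lowered:
\[
\liminf_{|G|\to\infty}\frac{\log m(G)}{\log\log|G|}=1 .
\]
\end{maintheorem}

Pyber \cite{Pyber} showed that a large group $G$ has at least $\log|G|/(\log\log|G|)^{O(1)}$ conjugacy classes. By (a), a bound of this form holds for the classes of a single size. For $m=1$, part (a) gives only finiteness; the exact answer is that of \cite{Damele}, which we do not use.

Part (a) depends on the classification of finite simple groups, but on no machine computation. The examples for (b) are explicit. They require primes $p$ for which $p-1$ has a prime divisor larger than $p^{1-\varepsilon}$, and for the existence of such primes, and nothing else, we rely on the preprint \cite{PD}. We do not determine the best power of the logarithm in (a). If there are infinitely many Sophie Germain primes, then no bound better than $O(m\log m)$ is possible, and we leave open whether that bound holds.

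As in \cite{ZG,Damele}, our starting point is to estimate sums of reciprocals of centralizer orders. The treatment of $G/\F(G)$ adapts the class counting of Pyber \cite{Pyber} and Keller \cite{Keller}, and orbits on subsets are used as in \cite{Nguyen}. The exponent $1$ comes from two further steps. An averaging argument bounds each elementary abelian layer of $\F(G)$ (Lemmas \ref{fixed} and \ref{layer}), and a result on Lie rings shows that there are few layers (Lemmas \ref{Lie} and \ref{length}). Powerful subgroups, which enter in the second step, were applied to class numbers by Jaikin-Zapirain \cite{JZ11}.

\section{Preliminaries}

We write $k(G)$ for the number of conjugacy classes, $\pi(G)$ for the set of primes dividing $|G|$, and $\F(G)$ and $\Phi(G)$ for the Fitting and Frattini subgroups. The $p$-part of an integer $d$ is $d_p$. The symbols $\Pr$ and $\bbE$ refer to a uniformly random element $g\in G$. All implied constants are absolute.

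The following standard facts are used freely. If $N\trianglelefteq G$, then
\[
|\C_{G/N}(gN)|\leq|\C_G(g)|,\qquad k(N)\leq|G:N|\,k(G),\qquad \Phi(N)\leq\Phi(G).
\]
Also $k(G)=\bbE\,|\C_G(g)|$, $\pi(G/\Phi(G))=\pi(G)$ and $\log|\Aut(G)|\leq(\log|G|)^2$. By the classification, $|\Out(T)|=O(\log|T|)$ for non-abelian simple groups $T$.

\begin{lem}[\cite{Keller}, Theorem B]\label{Keller}
There is a constant $0<\beta<1$ such that $k(G)\geq|G|^\beta$ for every solvable group $G$ with $\Phi(G)=1$.
\end{lem}

\begin{lem}[\cite{BP}, Theorem 1]\label{BP}
There is a constant $c>0$ with the following property. If $a\geq4$ and a permutation group of degree $t$ has no alternating composition factor of degree greater than $a$, then it has at least $2^{ct/a}$ orbits on subsets.
\end{lem}

\begin{lem}[\cite{Rowley}]\label{Rowley}
Every automorphism of a finite non-solvable group fixes a non-identity element.
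\end{lem}

\begin{lem}[\cite{FG}]\label{FG}
If $T$ is a finite simple group of Lie type and $x\in T$, then $\log|T|=O\big((\log|\C_T(x)|)^2\big)$.
\end{lem}

Indeed, by \cite[Theorem 1.4]{FG}, centralizers in the adjoint group of rank $r$ over $\bbF_q$ have order at least $q^r/(2r)^{O(1)}$. The group $T$ has index at most $r+1$ in that group, and $\log|T|=O(r^2\log q)$.

\begin{lem}[\cite{DDMS}, 1.16, 2.7, 2.11 and 2.12]\label{powerful}
Let $P$ be a $p$-group of order at most $2^n$, where $n\geq2$. Then $P$ has a characteristic powerful subgroup $U$ such that the Frattini series of $P/U$ has length at most $\log n+2$. The subgroups $U_i=U^{p^i}$, $i\geq 0$, satisfy
\[
U_{i+1}=\Phi(U_i)=\{x^p\mid x\in U_i\},\qquad [U_i,U_j]\leq U_{i+j+1}.
\]
If $p=2$, then $[U_i,U]\leq U_{i+2}$.
\end{lem}

\begin{lem}[\cite{Jacobson}, Chapter II, Theorem 1]\label{Jacobson}
Let $\calS$ be a set of nilpotent endomorphisms of an $r$-dimensional vector space, with $XY-YX\in\calS$ for all $X,Y\in\calS$. Then every product of $r$ elements of $\calS$ is zero.
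\end{lem}

Norms on $\bbQ_p^r$ are always ultrametric. A basis $e_1,\dots,e_r$ is orthogonal for a norm if $\|\sum a_ie_i\|=\max|a_i|\,\|e_i\|$ for all $a_i\in\bbQ_p$.

\begin{lem}[\cite{Weil}, Chapter II, \S1]\label{Weil}
Any two norms on $\bbQ_p^r$ have a common orthogonal basis.
\end{lem}

\begin{lem}\label{mass}
Let $m=m(G)$ and $\nu=|\pi(G)|$.

{\rm (a)} For every positive integer $D$, the probability that $D$ divides $|\C_G(g)|$ is at most $m(\nu+1)/D$.

{\rm (b)} If $\olG$ is a quotient of $G$ and $0<\delta<1$, then
\[
\log\frac{k(\olG)}{|\olG|^{\delta}}\leq\log\bbE\,|\C_{\olG}(\olg)|^{1-\delta}
\leq\log m+\frac2\delta(\nu+1)^{1-\delta}\log(\nu+1).
\]
\end{lem}

\begin{proof}
For each divisor $d$ of $|G|$ we have $\Pr(|\C_G(g)|=d)\leq m/d$. Moreover,
\[
\sum_{d\mid|G|}d^{-\delta}\leq\prod_{j=2}^{\nu+1}(1-j^{-\delta})^{-1}=:Z(\delta)\qquad(0<\delta\leq1).
\]
Summing over the multiples $d$ of $D$ and using $Z(1)=\nu+1$, we obtain (a).

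The first inequality in (b) follows from $|\C_{\olG}(\olg)|\leq|\olG|$. The expectation is at most $\bbE\,|\C_G(g)|^{1-\delta}\leq mZ(\delta)$. Since $1-2^{-\delta}\geq\delta/2$,
\[
\ln Z(\delta)\leq\frac2\delta\sum_{j=2}^{\nu+1}j^{-\delta}\leq\frac2\delta(\nu+1)^{1-\delta}\ln(\nu+1).\qedhere
\]
\end{proof}

\begin{lem}\label{fixed}
Let $N\leq V$ be normal $p$-subgroups of $G$ with $V/N$ elementary abelian, and let $W_1,\dots,W_s$ be the factors of a $G$-chief series of $V/N$. For every $g\in G$,
\[
\sum_{i=1}^s\big(|\C_{W_i}(g)|-1\big)\leq|\C_G(g)|_p .
\]
\end{lem}

\begin{proof}
Let $Q/N$ be a Sylow $p$-subgroup of $\C_{G/N}(gN)$. The $p$-group $Q$ acts by conjugation on the coset $gN$, so $|\C_Q(g)|\geq|Q|/|N|$. Thus $|\C_{G/N}(gN)|_p\leq|\C_G(g)|_p$, and we may assume that $N=1$.

Let $x$ and $h$ be the $p$-part and the $p'$-part of $g$. Let $p^a$ be the order of $xV$ in $G/V$, and let $b$ be the number of Jordan blocks of $x$ on $\C_V(h)$. Each block has size at most $p^a$, so $\dim\C_V(h)\leq bp^a$. Also $\langle x\rangle\C_V(g)$ is a subgroup of $\C_G(g)$ of order $p^{a+b}$.

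By coprime action, the spaces $\C_{W_i}(h)$ are the factors of an $x$-invariant series of $\C_V(h)$. Hence the numbers $b_i=\dim\C_{W_i}(g)$ satisfy $b_i\leq b$ and $\sum b_i\leq bp^a$. If $b=0$, there is nothing to prove. Otherwise, as $(p^y-1)/y$ increases with $y$,
\[
\sum_i(p^{b_i}-1)\leq\frac{p^b-1}{b}\sum_ib_i\leq p^{a+b}.\qedhere
\]
\end{proof}

\begin{lem}\label{abelian}
Let $A$ be a finite abelian $p$-group on which $\Aut(A)$ has at most $k$ orbits. The non-trivial cyclic direct factors of $A$ have at most $2\log k$ different orders.
\end{lem}

\begin{proof}
Suppose that $d$ orders occur, and put $t=\lceil d/2\rceil$. From a basis of $A$ choose $e_1,\dots,e_t$ so that the order of $e_{i+1}$ is at least $p^2$ times that of $e_i$. The elements $u_i=p^{i-1}e_i$ are non-zero and have strictly increasing orders. Let $A_i$ be the characteristic subgroup generated by $p^iA$ and the elements of smaller order than $u_i$. Then $u_j\in A_i$ if and only if $j\neq i$. So, for $I\subseteq\{1,\dots,t\}$, the element $\sum_{j\in I}u_j$ lies in $A_i$ if and only if $i\notin I$. These $2^t$ elements therefore lie in different orbits.
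\end{proof}

The proof of the next lemma uses a $p$-adic form of the norms attached by Rota and Strang \cite{RS} to the joint spectral radius. It is essential for us that the bound is logarithmic in $r$.

\begin{lem}\label{Lie}
Let $L$ be a Lie ring which is free of rank $r\geq1$ over $\bbZ/p^w\bbZ$, and suppose that $\Aut(L)$ has at most $k$ orbits on $L$. Let $b$ be an integer with $1\leq b<w$ such that $[z,L]\not\subseteq p^{b+1}L$ for all $z\in L\setminus pL$. Then $w=O(b\log k+\log r)$.
\end{lem}

\begin{proof}
Note that $k\geq2$. Put $\Delta=2b\lceil\log k\rceil$. We may assume that $w>3\Delta+2b$.

Write $L=\Lambda/p^w\Lambda$, where $\Lambda=\bbZ_p^r\subset V=\bbQ_p^r$. Lift the bracket to an alternating $\bbZ_p$-bilinear product on $\Lambda$ and extend it to $V$. The Jacobi identity holds on $\Lambda$ modulo $p^w$. Let $\Gamma$ be the preimage of $\Aut(L)$ in $\mathrm{GL}(\Lambda)$. Denote by $|\cdot|$ the maximum norm on $V$ and its operator norm. By hypothesis,
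\begin{equation}\label{ad}
p^{-b}|x|\leq|\ad x|\leq|x|\qquad(x\in V).
\end{equation}
The compact set $\calM=\ad\Lambda+p^w\End(\Lambda)$ is invariant under conjugation by $\Gamma$. Put
\[
\rho=\lim_{t\to\infty}\ \max_{X_i\in\calM}|X_1\cdots X_t|^{1/t};
\]
the limit exists by submultiplicativity. By \eqref{ad} and antisymmetry, for each $v\in V$ there is $X\in\calM$ with $|Xv|\geq p^{-b}|v|$. Hence $\rho\geq p^{-b}$.

\medskip
{\sl (1) There is a norm on $V$ such that $|v|\leq\|v\|\leq p^\Delta|v|$ for $v\in V$ and $\|X\|\leq\rho$ for $X\in\calM$.}

For $\tau>\rho$ define
\[
\|v\|_\tau=\sup\{\tau^{-t}|X_1\cdots X_tv| : t\geq0,\ X_i\in\calM\}.
\]
This norm is $\Gamma$-invariant. It is the smallest norm which is at least $|\cdot|$ and gives every element of $\calM$ operator norm at most $\tau$. By Lemma \ref{Weil}, $\Lambda$ has a basis with $\|\sum a_ie_i\|_\tau=\max|a_i|p^{h_i}$, where $0\leq h_1\leq\dots\leq h_r$. Put $h_0=0$. In this basis, a matrix $X=(x_{il})$ has $\|X\|_\tau=\max|x_{il}|p^{h_i-h_l}$.

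Suppose that $h_{j+1}-h_j>b$ for some $j\geq0$. Decrease $h_{j+1},\dots,h_r$ by a common amount so that this gap becomes $b$. For $X\in\calM$, the only terms $|x_{il}|p^{h_i-h_l}$ that increase have $i\leq j<l$, and these are now at most $p^{-b}<\tau$. This contradicts minimality. So all the gaps are at most $b$.

The unit ball of $\|\cdot\|_\tau$ is $\Lambda'=\bigoplus p^{\lceil h_i\rceil}\bbZ_pe_i$. The group $\Gamma$ has at most $k$ orbits on the quotient $\Lambda/(\Lambda'+p^w\Lambda)$ of $L$. By the bound on the gaps, the non-trivial cyclic factors of this quotient have at least $\min(h_r,w)/b$ different orders. Lemma \ref{abelian} gives $\min(h_r,w)\leq\Delta$, so $h_r\leq\Delta$. This holds for every $\tau>\rho$. Hence the formula for $\|v\|_\tau$ with $\tau=\rho$ defines the required norm.

Note that $p^{-\Delta}|X|\leq\|X\|\leq p^\Delta|X|$ for all $X\in\End(V)$.

\medskip
{\sl (2) There is $x\in\Lambda\setminus p\Lambda$ such that $\|(\ad x)^t\|=\|\ad x\|^t$ for all $t\geq1$.}

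Let
\[
\widehat V=\bigoplus_{c>0}\{v:\|v\|\leq c\}/\{v:\|v\|<c\}.
\]
An orthogonal basis shows that $\widehat V$ is free of rank $r$ over $\bbF_p[\xi,\xi^{-1}]$, where $\xi$ is induced by multiplication by $p$. A non-zero $X\in\End(V)$ induces a non-zero endomorphism $\widehat X$ of this module, sending the component indexed by $c$ to the one indexed by $c\|X\|$. A product $\widehat X_1\cdots\widehat X_t$ vanishes exactly when $\|X_1\cdots X_t\|<\|X_1\|\cdots\|X_t\|$.

Let $\calS$ consist of $0$ and all $\widehat{\ad x}$ with $0\neq x\in V$. For non-zero $x,y\in V$, the Jacobi identity modulo $p^w$ and \eqref{ad} give
\[
\big\|[\ad x,\ad y]-\ad[x,y]\big\|\leq p^{\Delta-w}|x||y|
\leq p^{3\Delta+2b-w}\|\ad x\|\,\|\ad y\|.
\]
The last expression is less than $\|\ad x\|\,\|\ad y\|$. Therefore the commutator of $\widehat{\ad x}$ and $\widehat{\ad y}$ is either $0$ or $\widehat{\ad[x,y]}$, and $\calS$ is closed under commutators.

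Suppose that all elements of $\calS$ are nilpotent. By Lemma \ref{Jacobson}, applied over $\bbF_p(\xi)$, all products of $r$ of them vanish. If $X\in\calM$ and $\|X\|=\rho$, then $\widehat X\in\calS$, since the elements of $p^w\End(\Lambda)$ have norm at most $p^{\Delta-w}<\rho$. It follows that $\|X_1\cdots X_r\|<\rho^r$ for all $X_i\in\calM$. By compactness the maximum of these norms is less than $\rho^r$, contrary to the definition of $\rho$. So some $\widehat{\ad x}$ is not nilpotent, and we rescale $x$ to have $|x|=1$.

\medskip
{\sl (3) Conclusion.}

Put $Y=\ad x$. By step (2) and the spectral radius formula, the largest absolute value of an eigenvalue of $Y$ is $\|Y\|$. Let $j$ be the number of eigenvalues of this absolute value, counted with multiplicity. Let $\sigma(X)$ denote the $j$th elementary symmetric function of the eigenvalues of $X$. Then $|\sigma(Y)|=\|Y\|^j$.

Let $H$ be the group of all $\alpha\in\bbZ_p^\times$ such that $\gamma x\equiv\alpha x\pmod{p^w\Lambda}$ for some $\gamma\in\Gamma$. For such $\alpha$ and $\gamma$ we have $\gamma Y\gamma^{-1}=\alpha Y+E$ with $E\in p^w\End(\Lambda)$. Put $d=w-2\Delta-b>0$. Since $\|Y\|\geq p^{-\Delta-b}$, we have $\|E\|\leq p^{-d}\|Y\|$. Expanding $\sigma$ as the sum of the principal $j\times j$ minors in an orthogonal basis, we get
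\[
|\sigma(Y)-\alpha^j\sigma(Y)|=|\sigma(\alpha Y+E)-\sigma(\alpha Y)|\leq p^{-d}\|Y\|^j .
\]
Thus $\alpha^j\equiv1\pmod{p^d}$. This congruence has at most $2j\leq2r$ solutions modulo $p^d$, so $|\bbZ_p^\times:H|\geq p^{d-1}/(2r)$. Units in different cosets of $H$ give multiples of $x$ in different orbits on $L$. Hence $p^{d-1}\leq2rk$, and $w\leq2\Delta+b+\log(rk)+2$.
\end{proof}

Our examples are extensions of finite quotients of the Nottingham group. Similar $p$-groups with few classes were found by Kov\'acs and Leedham-Green \cite{KL}.

\begin{lem}\label{example}
Let $p$ and $q$ be odd primes with $q\mid p-1$. There is a group $G$ of order $qp^{q-1}$ with $m(G)\leq(p^2-1)/q$.
\end{lem}

\begin{proof}
Let $G$ be the group, under composition modulo $t^{q+1}$, of the polynomials $\lambda t+a_2t^2+\dots+a_qt^q$ over $\bbF_p$ with $\lambda^q=1$. Let $P$ be the normal subgroup given by $\lambda=1$. We say that $x=t+at^{i+1}+\cdots$, with $a\neq0$, has depth $i$; thus $1\leq i<q$. Conjugation by $\lambda t$ multiplies $a$ by $\lambda^{\pm i}$. Hence $G$ is a Frobenius group with kernel $P$, and $G\setminus P$ consists of $q-1$ classes with centralizers of order $q$.

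If $y=t+a't^{j+1}+\cdots$ has depth $j$, then
\[
x(y(t))-y(x(t))=aa'(i-j)t^{i+j+1}+\cdots.
\]
So $x$ and $y$ commute if $i+j\geq q$, and do not commute if $i+j<q$ and $i\neq j$. The depths occurring in $\C_G(x)=\C_P(x)$ are therefore $i$ and $q-i,\dots,q-1$. Thus $|\C_G(x)|=p^{i+1}$ for $i<q/2$, and $|\C_G(x)|=p^i$ for $i>q/2$. The $(p-1)p^{q-1-i}$ elements of depth $i$ form $p(p-1)/q$ classes in the first case and $(p-1)/q$ classes in the second. Each centralizer order arises from at most one $i$ in each range. Since $q-1\leq(p^2-1)/q$, the lemma follows.
\end{proof}

\section{Proof of Theorem}

Fix a group $G$ and put
\[
m=m(G),\qquad n=\log|G|,\qquad \ell=\log n,\qquad \nu=|\pi(G)|.
\]
In the lemmas of this section we assume that $n$ exceeds a sufficiently large absolute constant and that $m\leq n$. Since $\nu\leq n$, Lemma \ref{mass}(b) shows that every quotient $\olG$ of $G$ satisfies
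\begin{align}
\log k(\olG)&\leq\delta\log|\olG|+O(\ell\nu^{1-\delta}/\delta)\qquad(0<\delta<1),\label{kbound}\\
\bbE\,|\C_{\olG}(\olg)|^{1/\ell}&\leq n^{O(1)}.\label{moment}
\end{align}

\begin{lem}\label{simple}
Every non-abelian composition factor $T$ of $G$ satisfies $\log|T|\leq\ell^{O(1)}$.
\end{lem}

\begin{proof}
Choose a quotient $\olG$ in which $T$ is a direct factor of a minimal normal subgroup. Then $T$ has at most $n$ conjugates, so $J=T\times\C_{\olG}(T)$ has index at most $n|\Out(T)|=O(n^2)$ in $\olG$. We may assume that $T$ is large, and hence of Lie type or alternating.

Suppose that $T$ is of Lie type, and let $c$ be its least centralizer order. Every element of $J$ has a centralizer of order at least $c$. By \eqref{moment}, $c^{1/\ell}\leq n^{O(1)}$. Hence $\log c=O(\ell^2)$, and Lemma \ref{FG} applies.

Suppose that $T=A_a$, and put $s=\lfloor(a/3)^{1/5}\rfloor$. As $a$ is large, there are distinct odd primes $p_1,\dots,p_s,q_1,\dots,q_s$ below $s^2$. Let $D$ be their product. For $\sigma\in S_s$, take cycles of lengths $p_iq_{\sigma(i)}$, $1\leq i\leq s$. They cover at most $s^5\leq a/3$ points. Add one cycle of odd length covering all, or all but one, of the remaining points.

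This gives $s!$ different cycle types in $T$. Each has distinct cycle lengths with product at most $Da$, and its elements have order divisible by $D$. So the proportion of elements of $T$ with order divisible by $D$ is at least $s!/(Da)$, and the same holds in $J$. If $D$ divides the order of $\olg$, then it divides $|\C_G(g)|$. By Lemma \ref{mass}(a),
\[
\frac{s!}{Da\,|\olG:J|}\leq\frac{m(\nu+1)}{D}.
\]
Since $a\leq n$, we get $s!\leq n^{O(1)}$. Thus $s=O(\ell)$ and $a=O(\ell^5)$.
\end{proof}

\begin{lem}\label{radical}
Let $X$ be a quotient of $G$ with solvable radical $R$, and let $\beta$ be as in Lemma \ref{Keller}.

{\rm (a)} The group $X/R$ has $O(\ell^2)$ minimal normal subgroups.

{\rm (b)} $\log|X:R|\leq\nu\ell^{O(1)}$.

{\rm (c)} $\log|X:\Phi(X)|=O(\log|X:R|+\ell\nu^{1-\beta/2})$.
\end{lem}

\begin{proof}
Put $\olG=X/R$, and let $u$ be the number of its minimal normal subgroups. Their product is direct, so Lemma \ref{Rowley} gives $|\C_{\olG}(\olg)|\geq2^u$ for every $\olg$. Now (a) follows from \eqref{moment}.

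Let the socle of $\olG$ have $t$ simple factors. As $\olG$ acts faithfully on its socle and $t\leq n$, Lemma \ref{simple} gives $\log|\olG|\leq t\ell^{O(1)}$. Two elements of the socle can be conjugate only if their supports, which are sets of simple factors, lie in one $\olG$-orbit. By Lemmas \ref{BP} and \ref{simple}, $\log k(\olG)\geq t/\ell^{O(1)}$. Hence $k(\olG)\geq|\olG|^{2\delta}$ for some $0<\delta<1$ with $1/\delta\leq\ell^{O(1)}$. Substituting in \eqref{kbound}, we obtain (b).

Finally, put $Y=X/\Phi(R)$. By Lemma \ref{Keller},
\[
k(Y)\geq\frac{k(R/\Phi(R))}{|X:R|}\geq\frac{|Y|^\beta}{|X:R|^{1+\beta}}.
\]
As $|X:\Phi(X)|\leq|Y|$, part (c) follows from \eqref{kbound} with $\delta=\beta/2$.
\end{proof}

\begin{lem}\label{top}
The numbers $\nu$, $\log|G:\F(G)|$ and $\log k(G)$ are at most $\ell^{O(1)}$.
\end{lem}

\begin{proof}
By Lemma \ref{radical}(b,c), $\log|G:\Phi(G)|\leq\nu\lambda$ for some $\lambda\leq\ell^{O(1)}$. Also $k(G)\leq m(n+1)^\nu$, because $|G|$ has at most $(n+1)^\nu$ divisors. So it suffices to bound $\nu$.

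At least $\nu/2$ primes $p\in\pi(G)$ satisfy $1<|G:\Phi(G)|_p\leq2^{2\lambda}$. For each of them choose a normal subgroup $N_p\geq\Phi(G)$, maximal subject to $p$ dividing $|G:N_p|$. Put $X_p=G/N_p$. Every proper quotient of $X_p$ is a $p'$-group. Hence $X_p$ has a unique minimal normal subgroup $M$, and $M$ contains the Sylow $p$-subgroups of $X_p$.

If $M$ is abelian, then $\log|M|\leq2\lambda$ and $\C_{X_p}(M)=M\times\rmO_{p'}(\C_{X_p}(M))=M$. If $M$ is non-abelian, then $\C_{X_p}(M)=1$ and $M$ has at most $2\lambda$ simple factors, so $\log|M|\leq\ell^{O(1)}$ by Lemma \ref{simple}. In both cases
\[
\log|X_p|\leq\log|M|+\log|\Aut(M)|\leq\ell^{O(1)}.
\]

Let $X=G/\bigcap N_p$, and let $R$ be its solvable radical. Each chief factor of $X$ is isomorphic to a chief factor of some $X_p$. By Lemma \ref{radical}(a), the socle $S$ of $X/R$ therefore satisfies $\log|S|\leq\ell^{O(1)}$. Hence $\log|X:R|\leq\log|\Aut(S)|\leq\ell^{O(1)}$. Now Lemma \ref{radical}(c) gives
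\[
\nu/2\leq|\pi(X)|\leq\log|X:\Phi(X)|\leq\ell^{O(1)}+O(\ell\nu^{1-\beta/2}),
\]
and so $\nu\leq\ell^{O(1)}$.
\end{proof}

\begin{lem}\label{layer}
If $N\leq V$ are normal $p$-subgroups of $G$ and $V/N$ is elementary abelian, then $\log|V:N|\leq m\ell^{O(1)}$.
\end{lem}

\begin{proof}
Let $W_1,\dots,W_s$ be the factors of a $G$-chief series of $V/N$, and put $K=k(G)\,|G:\F(G)|$. Since $\F(G)$ centralizes $W_i$ and $G$ has at most $k(G)$ orbits on it, $|W_i|\leq K$. Define
\[
f(g)=\sum_{i=1}^s\big(|\C_{W_i}(g)|-1\big).
\]
Then $f\leq nK$. As $G$ has at least one orbit on the non-zero elements of each $W_i$, the orbit-counting lemma gives $\bbE f\geq s$.

Let $y$ be a positive integer and let $D$ be the least power of $p$ with $D\geq y$. If $f(g)\geq y$, then $D$ divides $|\C_G(g)|$ by Lemma \ref{fixed}. So $\Pr(f\geq y)\leq m(\nu+1)/y$ by Lemma \ref{mass}(a). Therefore
\[
s\leq\bbE f=\sum_{1\leq y\leq nK}\Pr(f\geq y)\leq m(\nu+1)\big(1+\ln(nK)\big).
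\]
Since $\log|V:N|\leq s\log K$, the result follows from Lemma \ref{top}.
\end{proof}

\begin{lem}\label{length}
For every prime $p$, the group $P=\rmO_p(G)$ has a $G$-invariant series of length at most $\ell^{O(1)}$ with elementary abelian factors.
\end{lem}

\begin{proof}
Let $U$ and $U_i$ be as in Lemma \ref{powerful}, and let $e$ be minimal with $U_e=1$. It is enough to prove that $e\leq\ell^{O(1)}$. Put $k=k(G)$, let $p^a$ be the largest order of a $p$-element of $G/U$, and put
\[
b=a+\lceil\log k\rceil+2.
\]
We have $a\leq\log|G:\F(G)|+\ell+2$, so $b\leq\ell^{O(1)}$ by Lemma \ref{top}.

\medskip
{\sl (1) Choice of a section.}

The group $U_{\lceil e/2\rceil}$ is abelian, and $G$ has at most $k$ orbits on it. By Lemma \ref{abelian}, the non-increasing sequence $|U_i:U_{i+1}|$, $\lceil e/2\rceil\leq i<e$, takes at most $2\log k$ values. Hence, unless $e=O(\log k)$, there are positive integers $J,w,r$ such that
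\[
e=O(w\log k),\qquad J\geq e/2\geq2w,\qquad |U_i:U_{i+1}|=p^r\quad(J\leq i<J+2w).
\]
It remains to show that $w\leq\ell^{O(1)}$, and we may assume that $w>b$.

The group $B=U_J/U_{J+2w}$ is abelian, and we write it additively. For $0\leq i\leq 2w$ we have $p^iB=U_{J+i}/U_{J+2w}$. So $B$ is free of rank $r$ over $\bbZ/p^{2w}\bbZ$, and $L=B/p^wB$ is free of rank $r$ over $\bbZ/p^w\bbZ$.

\medskip
{\sl (2) $L$ has a $G$-invariant Lie product.}

For $i\geq w$ let $A_i=U_i/U_{i+w}$, an abelian group centralized by $U_w$. By the usual commutator identities and the Hall--Witt identity, group commutators induce products $A_i\times A_j\to A_{i+j}$ which make $\bigoplus_{i\geq w}A_i$ a Lie ring. For $x,x'\in U_i$ and $y\in U_j$ we have
\[
(xx')^p\equiv x^p(x')^p\pmod{U_{2i+1}},\qquad [x^p,y]\equiv[x,y]^p\pmod{U_{2i+j+1}}.
\]
Hence the $p$th power map induces surjective homomorphisms $\theta:A_i\to A_{i+1}$ with $\theta[v,v']=[\theta v,v']=[v,\theta v']$.

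Now $A_J=L$ and $A_{J+w}=p^wB$. The map $\iota=\theta^w:L\to p^wB$ is bijective, since $B$ is free. The map $\eta=\theta^{J-w}:A_w\to L$ is surjective. For $z=\eta v$ and $z'=\eta v'$, define $z\circ z'\in L$ by
\[
\iota(z\circ z')=\theta^{J-w}[v,v']=[z,v']=[v,z'].
\]
The last two expressions show that this does not depend on the choice of $v$ and $v'$. The product is bi-additive, alternating and $G$-invariant. Choose $c\in A_w$ with $\theta^wc=[v,v']$. Then $z\circ z'=\eta c$, and for $z''=\eta v''$ we get
\[
\iota\big((z\circ z')\circ z''\big)=\theta^{J-w}[c,v'']=\theta^{J-2w}[[v,v'],v''].
\]
The Jacobi identity follows.

\medskip
{\sl (3) If $z\in L\setminus pL$, then $z\circ L\not\subseteq p^{b+1}L$.}

Suppose otherwise, and lift $z$ to $\tilde z\in B$. An element $u\in U$ acts on $B$ as $1+X$, where $X\in p\End(B)$, and $X\in4\End(B)$ if $p=2$. The $p$-part of $\binom{p^w}{j}$ is $p^w/j_p$ for $1\leq j\leq p^w$. So the binomial theorem gives
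\[
(1+X)^{p^w}-1=p^wEX\qquad\text{with }E\in1+p\End(B).
\]
Since $u^{p^w}\in U_w$, the element $p^wEX\tilde z=[\tilde z,u^{p^w}]$ lies in $\iota(z\circ L)\subseteq p^{w+b+1}B$. As $E$ is invertible and $b+1\leq w$, it follows that $X\tilde z\in p^{b+1}B$.

Thus $U$ centralizes the image $y$ of $z$ in $U_J/U_{J+b+1}$, which has order $p^{b+1}$. The subgroup of $\Aut(\langle y\rangle)$ induced by $G$ is therefore a section of $G/U$, and its $p$-elements have order at most $p^a$. Since $\Aut(\langle y\rangle)$ contains a cyclic subgroup of order $p^{b-1}$, the induced subgroup has index at least $p^{b-1-a}>k$. Then the generators of $\langle y\rangle$ lie in more than $k$ classes of $G/U_{J+b+1}$, a contradiction.

\medskip
The group $G$ has at most $k$ orbits on $L$. By steps (2) and (3), Lemma \ref{Lie} applies and gives $w=O(b\log k+\log r)$. Since $r\leq n$, we conclude that $w\leq\ell^{O(1)}$.
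\end{proof}

\begin{proof}[Proof of Main Theorem]
(a) If $m>n$, the inequality is clear. Since $\log4m\geq2$, groups of bounded order are covered by increasing $C$. So we may use the assumptions of this section. By Lemmas \ref{layer} and \ref{length}, $\log|\rmO_p(G)|\leq m\ell^{O(1)}$ for every prime $p$. By Lemma \ref{top},
\[
n=\log|G:\F(G)|+\sum_{p\in\pi(G)}\log|\rmO_p(G)|\leq m\ell^{c}
\]
for an absolute constant $c$. For large $n$ we have $\ell^c\leq\sqrt n$, whence $n\leq m^2$ and $\ell\leq2\log m$. Therefore $n\leq m(2\log m)^c\leq m(\log4m)^{2c}$.

(b) By (a), the lower limit is at least $1$. For the reverse inequality, let $q$ be the largest prime divisor of $p-1$, where $p$ is chosen uniformly among the odd primes up to $x$. By \cite{PD}, as $x\to\infty$ the ratio $\log q/\log(p-1)$ converges in distribution to the largest part of the Poisson--Dirichlet distribution with parameter $1$. For each $\varepsilon>0$, that part exceeds $1-\varepsilon$ with positive probability.

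Hence, for each $0<\varepsilon<1$, there are infinitely many pairs of odd primes with $q\mid p-1$ and $q>p^{1-\varepsilon}$. The corresponding groups of Lemma \ref{example} satisfy
\[
m(G)\leq p^{1+\varepsilon},\qquad\log|G|\geq q>p^{1-\varepsilon}.
\]
So the lower limit is at most $(1+\varepsilon)/(1-\varepsilon)$, and we let $\varepsilon$ tend to $0$.
\end{proof}

\end{document}
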